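# A short proof of the Jury–Martin theorem on column extreme multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury and Martin characterized the column extreme multipliers of the free Hardy space in terms of Gleason solutions, de Branges–Rovnyak spaces and Clark maps. We give a short, self-contained proof of their theorem in its full operator-valued, rectangular form. Each condition is shown directly to say that one vector space is zero. The main tools are the factorization of a positive kernel and Bessel's inequality.

## 1. Previous work and what is new

A contractive multiplier $B$ is *column extreme* if no nonzero multiplier $A$ makes the column $\binom BA$ contractive. Jury and Martin [JM, Theorem 6.4] proved that this property is equivalent to seven others. Their theorem is restated in Section 2, with their numbering (1)–(8).

Theirs is the only proof of the whole theorem that I know. Later papers, such as [JM22] and [MS], quote it. Two parts have earlier antecedents.

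* Popescu [P, Theorems 1.1 and 1.3] constructed the maximal outer factor of a positive multi-Toeplitz operator and proved a Szegő infimum formula for it. As noted in [JM], this theory essentially gives (1)⇔(5).
* In one variable, the link between (3) and (7) goes back to de Branges and Rovnyak [dBR]; see [BB, Theorem 2.1].

**What is new** is the proof. For a multiplier $B$ with coefficients in $\mathcal L(\mathcal H,\mathcal J)$ and de Branges–Rovnyak space $\mathscr H(B)$, put
$$\mathcal D=\{h\in\mathcal H: Bh\in\mathscr H(B)\}.$$
Three independent steps express the obstruction to each condition in terms of $\mathcal D$.

| Conditions | Earlier proofs use | This proof uses |
|---|---|---|
| (2), (3) | A parametrization of Gleason solutions, a uniqueness theorem for them, and a Clark-theoretic formula from [JM17] | One operator identity |
| (1) | An enlarged colligation and the realization theorem of [BBF]; or the Wold decomposition, maximal outer factor and Szegő formula of [P] | Bessel's inequality for the orbit of one vector |
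| (4), (5), (6), (8) | An auxiliary condition, and separate arguments for $\mathcal H\subseteq\mathcal J$ and $\mathcal J\subseteq\mathcal H$ | One formula, with no cases |

In particular, the equivalence (1)⇔(2), described in [JM] as the most involved, needs no argument of its own. No theorem from the papers above is assumed.

**Credit for ideas.** The individual devices are known, and all are proved below.

* The lemma in Section 3 is standard.
* The operator $U$ in Step 1 is the coisometric de Branges–Rovnyak colligation, constructed on Fock space in [BBF]. Examining its kernel is a one-variable idea; see [ADRS].
* Identity (3.2) is the classical description of the overlapping space; see [BB, §3.2].
* The isometries in Step 2 are those of Sz.-Nagy–Foias [NF, Chapter V] and Popescu [P].
* The choice of a shortest word in Step 2 and the identity for $(I-C)k$ in Step 3 come from [JM].

## 2. Definitions and statement

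Inner products are conjugate linear in the first argument. Greek indices are words in the letters $1,\dots,d$. The empty word is $\emptyset$, and $\alpha^\dagger$ is $\alpha$ reversed.

**Series.** For a Hilbert space $\mathcal E$, consider formal series $f=\sum_\alpha f_\alpha z^\alpha$ in noncommuting variables $z_1,\dots,z_d$, with $f_\alpha\in\mathcal E$. Write $f(0)=f_\emptyset$, and identify $\mathcal E$ with the constant series.

The square-summable series form the free Hardy space $F(\mathcal E)$. Its inner product $\langle p,f\rangle=\sum_\alpha\langle p_\alpha,f_\alpha\rangle$ also makes sense for a polynomial $p$ and an arbitrary series $f$. The operators $R_jf=fz_j$ and $P_0f=f(0)$ satisfy
$$R_i^*R_j=\delta_{ij}I,\qquad \sum_jR_jR_j^*=I-P_0.\tag{2.1}$$

**Multipliers.** A series $B$ with coefficients in $\mathcal L(\mathcal H,\mathcal J)$ acts on series by left multiplication: $(Bf)_\alpha=\sum_{\beta\gamma=\alpha}B_\beta f_\gamma$. Its adjoint maps polynomials to polynomials:
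$$B^*(yz^\alpha)=\sum_{\beta\gamma=\alpha}(B_\beta^*y)\,z^\gamma.\tag{2.2}$$
We call $B$ a *multiplier* if it is bounded from $F(\mathcal H)$ to $F(\mathcal J)$. Testing on monomials shows that the multipliers are exactly the bounded operators with $BR_j=R_jB$ for all $j$.

The *support* of $B$ is $\operatorname{supp}B=\bigvee_\alpha B_\alpha^*\mathcal J$. Its orthogonal complement is $\{h\in\mathcal H:Bh=0\}$.

**Kernels.** A *kernel* is a positive semidefinite operator matrix $K=(K_{\alpha,\beta})$, viewed as a map from polynomials to series. Its reproducing kernel space $\mathscr H_K$ is the Hilbert space of series in which the vectors $Kp$ are dense and
$$\langle Kp,f\rangle_K=\langle p,f\rangle\qquad(p\text{ a polynomial},\ f\in\mathscr H_K).\tag{2.3}$$
For a contractive multiplier $B$, the *de Branges–Rovnyak space* $\mathscr H(B)$ is the space with kernel $I-BB^*$.

**Gleason solutions.** By comparison of coefficients, the equation $f-f(0)=\sum_jg_jz_j$ has the unique solution $g_j=R_j^*f$. So the only possible Gleason solutions for $\mathscr H(B)$ and for $B$ are
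$$Xf=(R_j^*f)_{j=1}^d\quad(f\in\mathscr H(B)),\qquad \mathbf Bh=(R_j^*Bh)_{j=1}^d\quad(h\in\mathcal H).$$
Step 1 will show that both take values in $\mathscr H(B)^d$ and are *contractive*:
$$\|Xf\|_{\mathscr H(B)^d}^2+\|f(0)\|^2\le\|f\|_{\mathscr H(B)}^2,\qquad \|\mathbf Bh\|_{\mathscr H(B)^d}^2+\|B(0)h\|^2\le\|h\|^2.\tag{2.4}$$
Each is called *extremal* if its inequality is always an equality.

**The Herglotz space.** Regard $\mathcal H$ and $\mathcal J$ as closed subspaces of a Hilbert space $\mathcal K$. In [JM] one of them contains the other and $\mathcal K$ is the larger, but any choice works here. The *square completion* $C=[B]$ is the multiplier on $F(\mathcal K)$ with coefficients $C_\alpha=B_\alpha P_{\mathcal H}$.

The Cayley transform $H=(I+C)(I-C)^{-1}$ exists as a series exactly when $I-C(0)$ is invertible. In that case $H=2(I-C)^{-1}-I$, so on polynomials
$$G:=\tfrac12(H+H^*)=(I-C)^{-1}(I-CC^*)(I-C^*)^{-1}.\tag{2.5}$$
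Thus $G$ is a kernel, and $\mathscr H_G$ is the *Herglotz space*.

**The Clark map.** Let $L_j$ be left multiplication by $z_j$ on $F(\mathbb C)$. The Clark map $\mu$ of $C$ is the self-adjoint linear map with $\mu(I)=\operatorname{Re}H_\emptyset$ and $\mu(L^{\alpha^\dagger})=\frac12H_\alpha^*$ for $\alpha\ne\emptyset$. Equivalently,
$$\mu\big((L^{\alpha^\dagger})^*L^{\beta^\dagger}\big)=G_{\alpha,\beta}.$$
The Hilbert space $F^2(\mu)$ is generated by vectors $L^\alpha\otimes k$, for $k\in\mathcal K$, with
$$\langle L^\alpha\otimes k,L^\beta\otimes k'\rangle=\langle k,\mu((L^\alpha)^*L^\beta)k'\rangle.$$
It carries the row isometry $\pi(L_j)(L^\alpha\otimes k)=L^{j\alpha}\otimes k$, whose range is $F_0^2(\mu)=\bigvee_{\alpha\neq\emptyset}L^\alpha\otimes\mathcal K$.

By (2.3), the *Cauchy transform* $L^{\alpha^\dagger}\otimes k\mapsto G(kz^\alpha)$ preserves inner products, so it extends to a unitary from $F^2(\mu)$ onto $\mathscr H_G$. It carries $\pi(L)$ to the row isometry $V$ given by $V_jGp=G(pz_j)$.

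> **Theorem (Jury–Martin).** Let $B:F(\mathcal H)\to F(\mathcal J)$ be a contractive multiplier, with $\mathcal J\ne0$. The following are equivalent.
>
> 1. $B$ is column extreme: the only multiplier $A:F(\mathcal H)\to F(\mathcal J)$ with $A^*A+B^*B\le I$ is $A=0$.
> 2. $\mathbf B$ is extremal.
> 3. $X$ is extremal and $\operatorname{supp}B=\mathcal H$.
> 4. $G(I-B(0))\mathcal H\subseteq\operatorname{Ran}V$.
> 5. $I\otimes(I-B(0))\mathcal H\subseteq F_0^2(\mu)$.
> 6. $\mathscr H_G$ contains no nonzero constant $h\in\mathcal H$.
> 7. There is no nonzero $h\in\mathcal H$ with $Bh\in\mathscr H(B)$.
>
> If $\mathcal H=\mathcal J=\mathcal K$, they are also equivalent to:
>
> 8. $\pi(L)$, equivalently $V$, is a Cuntz (that is, surjective) row isometry.

Conditions (4), (5), (6) and (8) presuppose, here as in [JM], that $H$ exists. The equivalence of (1), (2), (3) and (7) is proved without that assumption.

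**Notation in [JM].** There, series are written as functions of matrix tuples, and a kernel is written as $\sum_{\alpha,\beta} Z^\alpha P(W^\beta)^*\otimes K_{\alpha,\beta}$. Passing to Taylor coefficients, as in [JM, §§2 and 4], gives the definitions above. Our $\mathscr H(B)$, $\mathscr H_G$ and $G|_{\mathcal K}$ are their $\mathscr H^L(B)$, $\mathscr H^L_+(H_{[B]})$ and $K_0^{H_{[B]}}$. The theorem for right multipliers follows by reversing words.

## 3. Proof

**Lemma.** *Let $T$ be a linear map from a Hilbert space $\mathcal X$ to series, such that each map $x\mapsto(Tx)_\alpha$ is bounded. Define $T^*$ on polynomials by $\langle T^*p,x\rangle=\langle p,Tx\rangle$, and let $K=TT^*$. Then $T$ is a coisometry of $\mathcal X$ onto $\mathscr H_K$.*

*Proof.* Since $\|Kp\|_K^2=\langle p,Kp\rangle=\|T^*p\|^2$, the map $Kp\mapsto T^*p$ extends to an isometry $S:\mathscr H_K\to\mathcal X$. For every polynomial $p$,
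$$\langle p,S^*x\rangle=\langle Kp,S^*x\rangle_K=\langle T^*p,x\rangle=\langle p,Tx\rangle.$$
Hence $T=S^*$. ∎

Condition (7) says that $\mathcal D=0$. We show that each of the other conditions says the same.

### Step 1. Conditions (2) and (3)

Let $K=I-BB^*$. Define maps on $\mathscr H(B)\oplus\mathcal H$ and on $\mathscr H(B)^d\oplus\mathcal J$ by
$$\Phi(f,h)=f+Bh,\qquad \Psi(g,y)=y+\sum_jg_jz_j.$$
By (2.3), $\Phi^*p=(Kp,\,P_0B^*p)$ and $\Psi^*p=((KR_j^*p)_j,\,P_0p)$. By (2.1) and $R_jB=BR_j$,
$$\Psi\Psi^*=P_0+\sum_jR_jKR_j^*=I-B(I-P_0)B^*=K+BP_0B^*=\Phi\Phi^*.$$

By the Lemma, $\Phi$ and $\Psi$ are coisometries onto the same Hilbert space. Since $\Psi$ is injective, it is unitary. So $U=\Psi^{-1}\Phi$ is a coisometry from $\mathscr H(B)\oplus\mathcal H$ onto $\mathscr H(B)^d\oplus\mathcal J$, and
$$U(f,h)=\big(Xf+\mathbf Bh,\ f(0)+B(0)h\big),\qquad \ker U=\ker\Phi=\{(-Bh,h):h\in\mathcal D\}.\tag{3.1}$$
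In particular, $X$ and $\mathbf B$ take values in $\mathscr H(B)^d$ and satisfy (2.4).

A coisometry preserves the norm of exactly those vectors that are orthogonal to its kernel. Therefore:

* $\mathbf B$ is extremal $\iff (0\oplus\mathcal H)\perp\ker U\iff\mathcal D=0$.
* $X$ is extremal $\iff(\mathscr H(B)\oplus0)\perp\ker U\iff B\mathcal D=0$.

The space $(\operatorname{supp}B)^\perp=\{h:Bh=0\}$ always lies in $\mathcal D$. So $X$ is extremal if and only if $\mathcal D=(\operatorname{supp}B)^\perp$. Thus (2) and (3) are each equivalent to $\mathcal D=0$.

### Step 2. Condition (1)

Let $\Delta=(I-B^*B)^{1/2}$ and $\Delta_*=(I-BB^*)^{1/2}$. As for any contraction, $B\Delta=\Delta_*B$. By the Lemma, $\mathscr H(B)=\operatorname{Ran}\Delta_*$.

If $h=\Delta w$, then $Bh=\Delta_*Bw$. If $Bh=\Delta_*y$, then $h=\Delta^2h+B^*\Delta_*y=\Delta(\Delta h+B^*y)$. Hence
$$\mathcal D=\mathcal H\cap\operatorname{Ran}\Delta.\tag{3.2}$$

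*Suppose (1) fails.* Let $A\ne0$ be a multiplier with $\|Ax\|\le\|\Delta x\|$ for all $x$. Then $A=Y\Delta$ for a contraction $Y$, so $\operatorname{Ran}A^*\subseteq\operatorname{Ran}\Delta$. Take a shortest word $\alpha$ with $A_\alpha\neq0$, and take $y$ with $A_\alpha^*y\ne0$. By (2.2), $A^*(yz^\alpha)=A_\alpha^*y$. This is a nonzero constant in $\operatorname{Ran}\Delta$, so $\mathcal D\ne0$.

*Suppose $\mathcal D\ne0$.* By (3.2), there is a unit vector $w\in\mathcal M:=\overline{\operatorname{Ran}\Delta}$ such that $h=\Delta w$ is a nonzero constant. By (2.1), $R_i^*\Delta^2R_j=\delta_{ij}\Delta^2$. So $W_j\Delta x=\Delta R_jx$ defines isometries $W_j$ on $\mathcal M$ with pairwise orthogonal ranges. The vector $w$ is orthogonal to these ranges, because $\langle w,\Delta R_jx\rangle=\langle h,R_jx\rangle=0$.

Put $w_\emptyset=w$ and $w_{\alpha j}=W_jw_\alpha$. For all $u\in\mathcal M$,
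$$\langle w_\emptyset,W_ju\rangle=0,\qquad\langle w_{\alpha i},W_ju\rangle=\delta_{ij}\langle w_\alpha,u\rangle.\tag{3.3}$$
Taking $u=w_\beta$ shows, by induction on length, that the $w_\alpha$ are orthonormal. Fix a unit vector $e\in\mathcal J$ and define
$$Ax=\sum_\alpha\langle w_\alpha,\Delta x\rangle\,e\,z^\alpha\qquad(x\in F(\mathcal H)).$$
Bessel's inequality gives $\|Ax\|\le\|\Delta x\|$, that is, $A^*A+B^*B\le I$. Taking $u=\Delta x$ in (3.3) gives $AR_j=R_jA$, so $A$ is a multiplier. Finally, $(Ah)(0)=\|h\|^2e\ne0$. So (1) fails.

### Step 3. Conditions (4), (5), (6) and (8)

Put $\Lambda=P_{\mathcal H}(I-C(0)^*):\mathcal K\to\mathcal H$. Since $C(0)^*\mathcal K\subseteq\mathcal H$, a vector $k$ lies in $\mathcal H$ if and only if $(I-C(0)^*)k$ does. As $I-C(0)^*$ is invertible, $\Lambda$ restricts to a bijection of $\mathcal H$ onto itself.

By (2.5) and the Lemma, applied to $T=(I-C)^{-1}(I-CC^*)^{1/2}$, we have $\mathscr H_G=(I-C)^{-1}\mathscr H(C)$. Also $I-CC^*=(I-BB^*)\oplus I$, so $\mathscr H(C)=\mathscr H(B)\oplus F(\mathcal K\ominus\mathcal J)$.

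For a constant $k\in\mathcal K$ we have $C^*k=C(0)^*k$, and therefore
$$(I-C)k=(I-CC^*)k-B\Lambda k.$$
The first term on the right lies in $\mathscr H(C)$, and the second lies in $F(\mathcal J)$. So $k\in\mathscr H_G$ if and only if $B\Lambda k\in\mathscr H(B)$.

The range of $V$ is the closed span of the vectors $G(kz^\alpha)$ with $\alpha\ne\emptyset$. By (2.3), its orthogonal complement consists of the constants in $\mathscr H_G$. Thus
$$(\operatorname{Ran}V)^\perp=\mathcal K\cap\mathscr H_G=\{k\in\mathcal K:\Lambda k\in\mathcal D\}.\tag{3.4}$$
The four conditions can now be read off.

* Since $\Lambda|_{\mathcal H}$ is bijective, (6) holds if and only if $\mathcal D=0$.
* For $h\in\mathcal H$ and $k\in(\operatorname{Ran}V)^\perp$, (2.3) gives $\langle G(I-B(0))h,k\rangle_G=\langle h,\Lambda k\rangle$. By (3.4), $\Lambda k$ runs over all of $\mathcal D$. So (4) holds if and only if $\mathcal H\perp\mathcal D$, that is, $\mathcal D=0$.
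* The Cauchy transform carries (5) to (4).
* If $\mathcal K=\mathcal H$, then (8) is the same as (6), by (3.4).

This proves the theorem. ∎
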